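# Graph Isomorphism Is Hard for Polytopes of Dimension Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Combinatorial equivalence of convex polytopes of fixed dimension can be tested in polynomial time. Kaibel and Schwartz (2003), who proved this, left open whether the same holds for isomorphism of the *graphs* of such polytopes, even in the simplicial case.

We show that, for every fixed $d\ge4$, the problem is graph isomorphism complete for simplicial $d$-polytopes. We also settle it for all skeleta of these polytopes. For $1\le k<\lfloor d/2\rfloor$, isomorphism of $k$-skeleta is graph isomorphism complete, and their Weisfeiler–Leman dimension can be linear in the number of vertices of the polytope. For $k\ge\lfloor d/2\rfloor$, the Weisfeiler–Leman dimension is at most $3\lceil\log_2(d+1)\rceil+1$.

## 1 Introduction

The graphs of 3-dimensional polytopes were among the first graphs with an efficient isomorphism test. By Steinitz's theorem they are the 3-connected planar graphs. Such a graph determines its faces, and an isomorphism is determined by its restriction to one face. This leads to Weinberg's quadratic algorithm [15], later improved to linear time by Hopcroft and Wong [9]. Even the generic Weisfeiler–Leman (WL) algorithm suffices: planar graphs have WL dimension at most 3 [12], and at most 2 by a recent preprint [6].

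In higher dimensions a polytope is no longer determined by its graph, so there are two different isomorphism problems. Kaibel and Schwartz [11] studied both. Call a problem *GI-complete* if it is equivalent to graph isomorphism under polynomial-time many-one reductions. They proved that, in unbounded dimension, combinatorial equivalence of polytopes (given by vertex–facet incidences) and isomorphism of their graphs are both GI-complete. In bounded dimension they solved the first problem in polynomial time.

For the second problem, they observed that graphs of *simple* $d$-polytopes are $d$-regular, so Luks's algorithm [13] applies. They left open whether there is a polynomial-time test for graphs of *simplicial* polytopes of bounded dimension [11, Section 3]. We show that such a test would solve graph isomorphism in general.

**Theorem 1.1.** *For every fixed $d\ge4$, the isomorphism problem for graphs of simplicial $d$-polytopes is GI-complete. This remains true if the input also contains the polytopes, given by their vertex–facet incidences and integer vertex coordinates.*

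The same then holds for graphs of arbitrary $d$-polytopes. Together with the planar case, this classifies the problem in every dimension.

Between the graph and the whole boundary of a polytope lie its *$k$-skeleta*, formed by the faces of dimension at most $k$. For simplicial polytopes we find the exact point at which the problem becomes easy. By the WL dimension of a skeleton we mean that of its Hasse diagram, with faces coloured by their size.

**Theorem 1.2.** *Fix integers $1\le k<d$.*

1. *If $k<\lfloor d/2\rfloor$, then isomorphism of $k$-skeleta of simplicial $d$-polytopes is GI-complete. Moreover, for infinitely many $\nu$ there is a simplicial $d$-polytope with $\nu$ vertices whose graph and $k$-skeleton both have WL dimension $\Omega(\nu)$.*
2. *If $k\ge\lfloor d/2\rfloor$, then the $k$-skeleton of every simplicial $d$-polytope has WL dimension at most $3\lceil\log_2(d+1)\rceil+1$. In particular, isomorphism of these skeleta is decidable in polynomial time.*

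The reduction is elementary. Encoding a graph by stacking vertices onto facets is an idea of Kaibel and Schwartz. They start from a simplex, whose symmetry makes the encoding independent of the order of the vertices but forces the dimension to grow. We start from a cyclic polytope. It has few symmetries, but its low-dimensional skeleta are fully symmetric, and it has enough facets of a uniform shape to encode any graph.

The threshold $\lfloor d/2\rfloor$ is the one in Perles's theorem that a simplicial $d$-polytope is determined, among simplicial $d$-polytopes, by its $\lfloor d/2\rfloor$-skeleton (see [1, 8], and Dancis [3] for manifolds). The polynomial-time statement in part 2 can also be obtained by combining the homological proof of that theorem with the algorithm of [11]. What is new in part 2 is that the reconstruction can be carried out in counting logic with only $O(\log d)$ variables.

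### Outline of the Paper

Section 2 collects the facts about polytopes and topology that we use. Section 3 introduces counting logic and the WL dimension. In Section 4 we construct a polytope from a graph. Section 5 proves Theorem 1.1 and the first part of Theorem 1.2, and Section 6 proves the second part.

## 2 Preliminaries

### 2.1 Graphs and Complexes

Graphs are finite, simple and undirected. They may have vertex colours, which isomorphisms must preserve. We write $[n]=\{1,\dots,n\}$.

A *simplicial complex* $\Delta$ is a finite family of finite sets, its *faces*, that is closed under taking subsets. Its *$k$-skeleton* consists of the faces with at most $k+1$ vertices, including the empty face. For a vertex set $\tau$, let $\Delta[\tau]$ consist of the faces contained in $\tau$, and $\Delta-\tau$ of the faces disjoint from $\tau$.

The *Hasse diagram* of a complex has the faces as its vertices, each coloured by its size. Two faces are adjacent if one arises from the other by adding a vertex. Two complexes are isomorphic exactly when their Hasse diagrams are.

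### 2.2 Polytopes

We identify a face of a polytope with its vertex set. The proper faces of a simplicial $d$-polytope, together with the empty face, form its *boundary complex*, which triangulates the sphere $S^{d-1}$. The *facets* have $d$ vertices and the *ridges* have $d-1$. Every ridge lies in exactly two facets, and any two facets are joined by a sequence of facets in which consecutive ones share a ridge.

For $N>d$, the *cyclic polytope* $C_d(N)$ is the convex hull of the points $(t,t^2,\dots,t^d)$ for $t\in[N]$. We label these points by $t$.

**Fact 2.1** (see [16, Theorem 0.7 and Corollary 0.8]). *The polytope $C_d(N)$ is simplicial, and every set of at most $\lfloor d/2\rfloor$ labels is a face. A $d$-set $F\subseteq[N]$ is a facet if and only if between any two elements of $[N]\setminus F$ there is an even number of elements of $F$.*

A point is *beneath* a facet if it lies strictly on the same side of the facet's hyperplane as the interior of the polytope. It is *beyond* the facet if it lies strictly on the other side.

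**Fact 2.2** (see [8, Section 5.2]). *Let $P$ be a simplicial $d$-polytope with $d\ge2$, and let $p$ be beyond one facet $F$ and beneath all others. Then $\operatorname{conv}(P\cup\{p\})$ is simplicial. Its boundary complex arises from that of $P$ by deleting $F$ and adding $S\cup\{p\}$ for all $S\subsetneq F$.*

This operation is called *stacking* $p$ onto $F$.

### 2.3 Topology

We use reduced homology with real coefficients. The following is Alexander duality for induced subcomplexes (see [14, §§70–71]).

**Fact 2.3.** *Let $\Delta$ triangulate $S^{d-1}$, and let $\tau$ be a nonempty proper subset of its vertex set. Then $\tilde H_i(\Delta-\tau)\cong\tilde H^{d-2-i}(\Delta[\tau])$ for all $i$.*

An *ordered face* is a sequence $s$ that lists the vertices of a face once each. We write $[s]$ for the corresponding oriented simplex. Equip the augmented chain complex with the inner product in which the faces, each with one fixed orientation, are orthonormal. Let $\partial^*$ be the adjoint of the boundary map $\partial$.

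**Fact 2.4** (Eckmann [5]). *For every simplicial complex $\Gamma$, the kernel of $L=\partial^*\partial+\partial\partial^*$ on the space of $i$-chains is isomorphic to $\tilde H_i(\Gamma)$.*

## 3 Counting Logic and the WL Dimension

The logic $\mathsf C$ is first-order logic over coloured graphs with the additional quantifiers $\exists^{\ge t}x$. Its fragment with $w$ variables is $\mathsf C^w$. A formula has *width* at most $w$ if none of its subformulae has more than $w$ free variables. By renaming bound variables, such a formula becomes a $\mathsf C^w$-formula. We count variables through width, as in [7, Section 3].

A sentence *identifies* a graph $G$ if its models are exactly the graphs isomorphic to $G$. The *WL dimension* of $G$ is the least $\ell$ for which the $\ell$-dimensional WL algorithm distinguishes $G$ from every non-isomorphic graph. We need only the following properties of this algorithm.

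**Theorem 3.1** ([2, 10]). *The $\ell$-dimensional WL algorithm distinguishes two graphs if and only if some $\mathsf C^{\ell+1}$-sentence does. For fixed $\ell$ it runs in polynomial time.*

It is convenient to work with numerical functions. Fix a finite set $\mathcal G$ of graphs. Let $f(\bar x)$ assign a rational number to every $G\in\mathcal G$ and every assignment of vertices of $G$ to at most $w$ variables $\bar x$. We call $f$ *$w$-definable* if, for each $a$, the condition $f(\bar x)=a$ is expressed on $\mathcal G$ by a formula of width at most $w$. Relations are treated as $\{0,1\}$-valued functions. The formulae may depend on $\mathcal G$, and their length is irrelevant.

**Lemma 3.2.**

1. *Any function of finitely many $w$-definable functions is $w$-definable, provided that together they have at most $w$ variables.*
2. *If $f(\bar x,y)$ is $w$-definable, then so is $\sum_y f(\bar x,y)$.*

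*Proof.* Each function takes finitely many values on $\mathcal G$. For the first claim, take a disjunction over the relevant combinations of values. For the second, the sum is determined by how many $y$ satisfy $f(\bar x,y)=a$ for each $a$. These numbers are bounded and can be specified by counting quantifiers. ∎

**Lemma 3.3.** *Let $\bar p$ be a tuple of at most $w-2$ vertices of a graph $G$. Suppose that every $u\in V(G)$ is the unique solution in $G$ of $\varphi_u(\bar p,x)$, for some formula $\varphi_u$ of width at most $w$. Then $G$ has WL dimension at most $w-1$.*

*Proof.* Let $\alpha_{u,v}(x,y)$ state the colours of $u$ and $v$, whether they are equal, and whether they are adjacent. Consider the sentence
$$
\exists\bar z\Big(\bigwedge_u\exists^{=1}x\,\varphi_u(\bar z,x)\ \wedge\ \forall x\bigvee_u\varphi_u(\bar z,x)\ \wedge\ \bigwedge_{u,v}\forall x\forall y\,\big(\varphi_u(\bar z,x)\wedge\varphi_v(\bar z,y)\to\alpha_{u,v}(x,y)\big)\Big).
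$$
It has width at most $w$ and holds in $G$. In any model, choose a witness for $\bar z$ and map each $u$ to the solution of $\varphi_u$. This is an isomorphism from $G$ onto the model. So the sentence identifies $G$, and Theorem 3.1 applies. ∎

## 4 Stacking onto Cyclic Polytopes

Fix $d\ge4$, and let $G$ be a graph with vertex set $[n]$, where $n\ge3$. Let $Z$ be a set of $d-4$ new elements, and put
$$
W=Z\cup([n]\times\{0,1\}),\qquad N=|W|=2n+d-4\ge d+2 .
$$
Order $W$ by listing $Z$ first and then $(1,0),(1,1),(2,0),(2,1),\dots,(n,1)$. Through this order we identify $W$ with the vertex set of $C_d(N)$. For an edge $e=\{u,v\}$ of $G$, let
$$
F_e=Z\cup\{(u,0),(u,1),(v,0),(v,1)\}.
$$

**Lemma 4.1.** *The sets $F_e$ are distinct facets of $C_d(N)$.*

*Proof.* They are distinct and have $d$ elements each. Take two elements of $W\setminus F_e$. No element of $Z$ lies between them, since $Z$ is an initial segment. Each of the two consecutive pairs in $F_e\setminus Z$ lies between them entirely or not at all. Now apply Fact 2.1. ∎

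**Lemma 4.2.** *There is a simplicial $d$-polytope $P_d(G)$ with vertex set $W\cup E(G)$ that arises from $C_d(N)$ by stacking a vertex $e$ onto $F_e$ for every $e\in E(G)$. Its vertex–facet incidences, and integer coordinates for a scaled copy, can be computed in polynomial time.*

*Proof.* Let $c$ be the barycentre of all vertices of $C_d(N)$, and let $b_e$ be the barycentre of $F_e$. For $\varepsilon>0$ put
$$
p_e=b_e+\varepsilon(b_e-c).
$$
Add these points one at a time. We claim that, for all sufficiently small $\varepsilon$, every step is a stacking.

The point $p_e$ is beyond $F_e$. By induction, every other facet present at this step is of one of two kinds.

- It is a facet of $C_d(N)$. Then $b_e$ is beneath it, because $b_e$ lies in the relative interior of $F_e$. So $p_e$ is beneath it for small $\varepsilon$.
- It is $R\cup\{p_f\}$, where $f\ne e$ and $R\subset F_f$ is a ridge. As $\varepsilon\to0$, its hyperplane tends to that of $F_f$, which has $b_e$ and the interior point $c$ strictly on the same side. Again $p_e$ is beneath it for small $\varepsilon$.

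This proves the claim. Facts 2.1 and 2.2 now list the $O(N^d)$ facets explicitly.

It remains to choose $\varepsilon$. The facets of the convex hull of a full-dimensional point set are determined by the signs of the orientation determinants of its $(d+1)$-tuples. After all coordinates are multiplied by $dN$, these determinants are integer polynomials in $\varepsilon$. Their coefficients are bounded in absolute value by a computable integer $B=N^{O(d^2)}$. For $0<\varepsilon\le1/(B+1)$, the lowest nonzero term of such a polynomial exceeds the sum of all later terms in absolute value. Hence all signs are constant on this interval. Take $\varepsilon=1/(B+1)$ and clear denominators. ∎

The polytope $P_d(G)$ depends on the order of the vertices of $G$. The next lemma shows that its low-dimensional skeleta do not.

**Lemma 4.3.** *Let $1\le k<\lfloor d/2\rfloor$. The $k$-skeleton of $P_d(G)$ consists of*

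- *all subsets of $W$ with at most $k+1$ elements, and*
- *all sets $S\cup\{e\}$ with $e\in E(G)$, $S\subseteq F_e$ and $|S|\le k$.*

*In particular, in the graph of $P_d(G)$ the set $W$ is a clique, and the neighbourhood of each $e\in E(G)$ is $F_e$.*

*Proof.* Since $k+1\le\lfloor d/2\rfloor$, the sets of the first kind are faces of $C_d(N)$. The stackings delete only faces with $d>k+1$ vertices. The faces with at most $k+1$ vertices that they add are exactly the sets of the second kind. ∎

## 5 Lower Bounds

Throughout this section, $d\ge4$ and $1\le k<\lfloor d/2\rfloor$.

### 5.1 GI-Completeness

**Lemma 5.1.** *For nonempty graphs $G$ and $H$ of minimum degree at least 2, the following are equivalent.*

1. *$G\cong H$.*
2. *$P_d(G)$ and $P_d(H)$ have isomorphic $k$-skeleta.*
3. *$P_d(G)$ and $P_d(H)$ have isomorphic graphs.*

*Proof.* Let $\pi\colon G\to H$ be an isomorphism. Fix $Z$ pointwise, send $(v,i)$ to $(\pi(v),i)$, and send $e$ to $\pi(e)$. This maps $F_e$ to $F_{\pi(e)}$, so it is an isomorphism of $k$-skeleta by Lemma 4.3. Thus 1 implies 2. Since $k\ge1$, statement 2 implies 3.

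To show that 3 implies 1, we recover $G$ up to isomorphism from the unlabelled graph of $P_d(G)$. The vertices in $E(G)$ have degree $d$, while those in $W$ have degree at least $N-1>d$. So the set $E(G)$ can be recognised.

For $x\in W$, let $I(x)$ be the set of its neighbours in $E(G)$. If $x\in Z$, then $I(x)=E(G)$. If $x=(v,i)$, then $I(x)$ is the set of edges at $v$. The latter is a proper subset of $E(G)$, because $G$ contains a cycle. Distinct vertices of $G$ have distinct sets of incident edges, because each has at least two such edges and they share at most one.

Hence the distinct sets $I(x)\neq E(G)$ correspond bijectively to the vertices of $G$. Two of them intersect exactly when the corresponding vertices are adjacent. ∎

*Proof of Theorem 1.1.* The problem is a special case of graph isomorphism, so it suffices to prove hardness. For a nonempty graph $G$, let $G^+$ arise by adding two vertices adjacent to each other and to all of $G$. Then $G^+$ has minimum degree at least 2. In the complement, this operation adds two isolated vertices, so $G\cong H$ if and only if $G^+\cong H^+$.

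Map $(G,H)$ to the graphs of $P_d(G^+)$ and $P_d(H^+)$. This reduction is correct by Lemma 5.1 with $k=1$. By Lemma 4.2 it runs in polynomial time and can also output incidences and coordinates. ∎

### 5.2 Linear WL Dimension

**Lemma 5.2.** *Suppose that $G$ and $H$ have at least three vertices and satisfy the same $\mathsf C^{(k+1)\ell}$-sentences. Then the Hasse diagrams of the $k$-skeleta of $P_d(G)$ and $P_d(H)$ satisfy the same $\mathsf C^\ell$-sentences. So do the graphs of these polytopes.*

*Proof.* Let $\sigma$ be a face of the $k$-skeleton of $P_d(G)$. Its *support* is the set of $v\in V(G)$ such that $\sigma$ contains $(v,0)$, $(v,1)$, or an edge of $G$ incident with $v$. By Lemma 4.3, the support has at most $k+1$ elements.

Enumerate the support as $\bar v=(v_1,\dots,v_q)$ and replace each $v_i$ by $i$ throughout $\sigma$. We call the result a *pattern* $\alpha$ of arity $q=q(\alpha)$, and write $\sigma=\alpha(\bar v)$. There are finitely many patterns. A face whose support has size $q$ has exactly $q!$ representations $(\alpha,\bar v)$.

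For fixed patterns $\alpha,\beta$, Lemma 4.3 shows that the following conditions are expressed by quantifier-free formulae in $\bar v$ and $\bar u$, which are the same for $G$ and $H$:

- $(\alpha,\bar v)$ represents a face of a given size;
- $\alpha(\bar v)=\beta(\bar u)$;
- $\alpha(\bar v)$ and $\beta(\bar u)$ are adjacent in the Hasse diagram.

Assign a block of $k+1$ variables to each of the $\ell$ variables of $\mathsf C^\ell$. We claim that, for every $\mathsf C^\ell$-formula $\varphi$ and every choice of patterns for its free variables, the truth value of $\varphi$ in the Hasse diagram is a $(k+1)\ell$-definable function of the representing tuples on $\{G,H\}$.

Atomic formulae are covered above, and Boolean connectives by Lemma 3.2. For a counting quantifier, the number of faces $y$ that satisfy a subformula $\psi$ is
$$
\sum_\alpha\frac1{q(\alpha)!}\sum_{\bar v}\mathbf 1\big[(\alpha,\bar v)\text{ represents a face that satisfies }\psi\big],
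$$
where $\bar v$ uses the block of $y$. This is $(k+1)\ell$-definable by induction and Lemma 3.2. Applying the claim to sentences proves the first assertion.

For the graphs of the polytopes, use the same argument with one-element faces only. Their adjacency is again quantifier-free by Lemma 4.3. ∎

*Proof of Theorem 1.2, part 1.* Isomorphism of skeleta reduces to isomorphism of coloured graphs through Hasse diagrams, and hence to graph isomorphism. Hardness follows from Lemma 5.1 as in the proof of Theorem 1.1, since the $k$-skeleta have polynomial size.

By the construction of Cai, Fürer and Immerman [2], for every $t$ there are non-isomorphic 3-regular graphs $G,H$ with $O(t)$ vertices that satisfy the same $\mathsf C^t$-sentences. Take $t=(k+1)\ell$. Then $P_d(G)$ has $O(\ell)$ vertices. By Lemma 5.1, its graph and its $k$-skeleton are not isomorphic to those of $P_d(H)$. By Lemma 5.2 and Theorem 3.1, both have WL dimension at least $\ell$. ∎

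## 6 Upper Bound on the WL Dimension

We fix the following setting for the whole section.

**Assumption 6.1.** *$\Delta$ is the boundary complex of a simplicial $d$-polytope, $d\ge2$, and $\lfloor d/2\rfloor\le k<d$. The graph $A$ is the Hasse diagram of the $k$-skeleton of $\Delta$. We put*
$$
\lambda=\lceil\log_2(d+1)\rceil\ge2,\qquad w=3\lambda+2 .
$$

Note that $d\le2k+1$. We call the vertices of $A$ *elements*, and identify each vertex of $\Delta$ with the corresponding one-element face. *Definable* means $w$-definable on $\{A\}$.

We first characterise the faces of $\Delta$ in terms of the skeleton. We then encode ordered faces by $\lambda$ elements and show that the characterisation is definable. Finally, we define every element from one ordered facet.

### 6.1 Recognising Faces

Call a set $\tau$ of at most $d$ vertices *admissible* if either

- $|\tau|\le k+1$ and $\tau\in\Delta$, or
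- $|\tau|\ge k+2$ and $\tilde H_{d-|\tau|}(\Delta-\tau)=0$.

The next lemma is the duality argument of Perles and Dancis in the form that we need.

**Lemma 6.2.** *A set $\sigma$ of at most $d$ vertices is a face of $\Delta$ if and only if all its subsets are admissible.*

*Proof.* As $\Delta$ has more than $d$ vertices, Fact 2.3 applies to every nonempty $\tau\subseteq\sigma$. It gives
$$
\tilde H_{d-|\tau|}(\Delta-\tau)\cong\tilde H^{|\tau|-2}(\Delta[\tau]).
$$
If $\sigma$ is a face, then $\Delta[\tau]$ is a full simplex and the right-hand side vanishes. So all subsets are admissible.

Otherwise, let $\tau\subseteq\sigma$ be a minimal non-face. If $|\tau|\le k+1$, it is not admissible by definition. If $|\tau|\ge k+2$, then $\Delta[\tau]$ is the boundary of a simplex, a sphere of dimension $|\tau|-2$. The right-hand side is then nonzero, so $\tau$ is not admissible. ∎

### 6.2 Codes and Homology

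The relation "$x$ is a vertex of the element $X$" is 3-definable. For elements of size $j$ it is expressed by $\mathsf{in}_j$, where
$$
\begin{aligned}
\mathsf{in}_1(x,X)&:=(x=X)\wedge(|X|=1),\\
\mathsf{in}_{j+1}(x,X)&:=(|X|=j+1)\wedge\exists Y\big(E(X,Y)\wedge\mathsf{in}_j(x,Y)\big).
\end{aligned}
$$
Sizes are available as colours. We write $x\in X$ for the disjunction of these formulae. With one auxiliary variable $x$, we can therefore define sizes of unions of elements, and equalities and inclusions between such unions.

Let $s=(v_1,\dots,v_m)$ be a sequence of distinct vertices, where $1\le m\le d$. Its *code* is the tuple $\bar S=(S_0,\dots,S_{\lambda-1})$ given by
$$
S_b=\{v_i:\text{the binary digit of $i$ with weight $2^b$ is }1\}.
$$

**Lemma 6.3.** *The code of every nonempty ordered face of $\Delta$ is a tuple of elements.*

*Proof.* Within $\{0,\dots,d\}$, the map $i\mapsto i-2^b$ injects the numbers whose digit of weight $2^b$ is 1 into those whose digit is 0. Hence $|S_b|\le\lfloor(d+1)/2\rfloor\le k+1$. Being a subset of a face, $S_b$ belongs to the $k$-skeleton. ∎

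To decode a tuple of $\lambda$ elements, we use the definable function
$$
\operatorname{pos}(x,\bar S)=\sum_{b=0}^{\lambda-1}2^b\,\mathbf 1[x\in S_b].
$$
The tuple $\bar S$ codes a sequence of length $m$ exactly when $\operatorname{pos}(\cdot,\bar S)$ takes each value in $[m]$ once and is zero elsewhere. The $i$-th entry is then the vertex at position $i$.

The *overlap* of two sequences $s,t$ is the set of pairs $(i,j)$ with $s_i=t_j$. Each condition $s_i=t_j$ is definable from the codes with $2\lambda+1$ variables. So every function of the overlap is definable.

The next proof uses the known technique of defining rational matrix rank in counting logic through the characteristic polynomial (see [4]).

**Lemma 6.4.** *The relation "$X\cup Y$ is admissible" on pairs of elements is definable.*

*Proof.* Put $\tau=X\cup Y$. Its size is definable, so we may treat each size separately. If $|\tau|>d$, the relation is false. If $|\tau|\le k+1$, we state that some element equals $X\cup Y$.

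Suppose that $k+2\le|\tau|\le d$. Put $\Gamma=\Delta-\tau$ and $m=d-|\tau|+1$. Then
$$
1\le m\le d-k-1\le k,
$$
so all faces of $\Gamma$ with at most $m+1$ vertices are elements. Let $L$ be the operator of Fact 2.4 on the $(m-1)$-chains of $\Gamma$. The set $\tau$ is admissible exactly when the rank of $L$ equals the number of faces of $\Gamma$ with $m$ vertices. This number is definable, so it remains to define the rank.

Let $M$ be the matrix whose rows and columns are indexed by all $\lambda$-tuples of elements, with the following entries. If $\bar S,\bar T$ code ordered faces $s,t$ of $\Gamma$ of length $m$, put
$$
M(\bar S,\bar T)=\langle L[s],[t]\rangle
=\langle\partial[s],\partial[t]\rangle+\langle\partial^*[s],\partial^*[t]\rangle .
$$
All other entries are zero. The matrix $M$ is symmetric. By Lemma 6.3, the chains $[s]$ that occur span all $(m-1)$-chains of $\Gamma$. Hence $M$ and $L$ have the same rank.

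*Claim. The entry $M(\bar S,\bar T)$ is a definable function of $X,Y,\bar S,\bar T$.*

A tuple codes an ordered face of $\Gamma$ of length $m$ exactly when it codes a sequence of length $m$ whose entries form an element disjoint from $X\cup Y$. This is definable.

For such sequences $s,t$, the term $\langle\partial[s],\partial[t]\rangle$ depends only on their overlap. For the term $\langle\partial^*[s],\partial^*[t]\rangle$ there are three cases.

- If $s$ and $t$ list the same face, it is the sign of the permutation between them times the number of faces of $\Gamma$ with $m+1$ vertices that contain this face.
- If their entries together form a face with $m+1$ vertices, it is $\pm1$, with the sign determined by the overlap.
- Otherwise it is zero.

Besides $X,Y,\bar S,\bar T$, these conditions and counts use one variable for an element and one for a vertex. As $2\lambda+4\le w$, the claim follows.

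By Lemma 3.2 and induction, the entries of all powers of $M$ are definable, through
$$
M^{j+1}(\bar S,\bar T)=\sum_{\bar U}M^j(\bar S,\bar U)\,M(\bar U,\bar T).
$$
The variables here are $X,Y,\bar S,\bar T,\bar U$, and there are $3\lambda+2=w$ of them. So $\operatorname{tr}M^j$ is a definable function of $X,Y$ for each $j\ge1$. By Newton's identities, the traces for $j\le|V(A)|^\lambda$ determine the characteristic polynomial of $M$. As $M$ is real and symmetric, this polynomial determines its rank. The rank is therefore definable by Lemma 3.2. ∎

**Corollary 6.5.** *The set of codes of ordered facets of $\Delta$ is definable.*

*Proof.* We state that $\bar S$ codes a sequence of length $d$ whose set of entries $\sigma$ satisfies two conditions:

1. $\sigma=X\cup Y$ for some elements $X,Y$;
2. for all elements $X',Y'\subseteq\sigma$, the set $X'\cup Y'$ is admissible.

This is definable by Lemma 6.4. A facet satisfies the first condition because $d\le2k+1$, and the second by Lemma 6.2. Conversely, under the first condition every $\tau\subseteq\sigma$ is the union of the elements $\tau\cap X$ and $\tau\cap Y$. The second condition and Lemma 6.2 then show that $\sigma$ is a facet. ∎

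### 6.3 Identifying the Skeleton

We now move from facet to facet, as in the algorithms of Weinberg [15] and of Kaibel and Schwartz [11].

*Proof of Theorem 1.2, part 2.* Let $s$ be an ordered facet and let $i\in[d]$. Since every ridge lies in exactly two facets, there is a unique ordered facet $r_i(s)$ that differs from $s$ exactly in position $i$. By Corollary 6.5 and the definability of overlaps, there is a formula $\mathsf{step}_i(\bar S,\bar T)$ of width at most $w$ saying that $\bar S$ codes an ordered facet $s$ and $\bar T$ codes $r_i(s)$.

For words $a$ over $[d]$, define
$$
\begin{aligned}
\mathsf{reach}_{\text{empty}}(\bar P,\bar S)&:=(\bar P=\bar S),\\
\mathsf{reach}_{ai}(\bar P,\bar S)&:=\exists\bar T\big(\mathsf{reach}_a(\bar P,\bar T)\wedge\mathsf{step}_i(\bar T,\bar S)\big).
\end{aligned}
$$
These formulae have width at most $w$.

Fix the code $\bar p$ of one ordered facet. By Lemma 6.3, for every word $a$ exactly one tuple satisfies $\mathsf{reach}_a(\bar p,\bar S)$, and it codes an ordered facet. Because the facets are connected through ridges, some ordering of every facet is reached in this way.

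For each vertex $v$ of $\Delta$, choose a word $a$ and an index $i$ such that $v$ is the $i$-th entry of the ordered facet reached by $a$. Then $v$ is the unique solution of
$$
\mathsf{vertex}_v(\bar p,x):=\exists\bar S\big(\mathsf{reach}_a(\bar p,\bar S)\wedge\operatorname{pos}(x,\bar S)=i\big).
$$
Consequently, every element $\sigma$ is the unique solution $X$ of
$$
\forall x\Big(x\in X\leftrightarrow\bigvee_{v\in\sigma}\mathsf{vertex}_v(\bar p,x)\Big).
$$
All these formulae have width at most $w$, and $\bar p$ has length $\lambda\le w-2$. By Lemma 3.3, the WL dimension of $A$ is at most $w-1=3\lambda+1$. The polynomial-time test follows from Theorem 3.1. ∎

## 7 Concluding Remarks

Isomorphism of graphs of $d$-polytopes is solvable in linear time for $d\le3$ and is GI-complete for every $d\ge4$, already for simplicial polytopes. For $k$-skeleta of simplicial polytopes, the problem passes from GI-complete to polynomial at $k=\lfloor d/2\rfloor$. Section 6 does not use convexity, so the same dichotomy holds for all triangulations of $S^{d-1}$.

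Two questions are not answered here. The first concerns skeleta of non-simplicial polytopes with $\lfloor d/2\rfloor\le k\le d-3$. Such a skeleton need not determine the polytope [1], and neither of our arguments applies. The smallest case is that of 2-skeleta of 5-polytopes. The second is whether the bound in Theorem 1.2(2) can be replaced by a constant independent of $d$.
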